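# Rigidity and least energy for the Ginzburg–Landau equation in strips and cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-energy Neumann solutions of $-\Delta v=(1-|v|^2)v$ in an infinite strip or circular cylinder, with no symmetry assumption. Up to and including the critical width, every nonconstant solution is the black soliton. Slightly above the critical width, and in all sufficiently wide strips, the solitonic vortex is the unique nonconstant solution of least energy. In these ranges this proves a stronger form of a conjecture of Aftalion and Nguyen and identifies the mountain pass level, also in dimension three. We also show that the inequality behind their mountain pass theorem is false in wide strips.

## 1. Introduction

Let $N\in\{2,3\}$ and $\Omega_d=\{(x,x')\in\mathbb R^N:|x'|<d\}$, where $x'=y$ or $x'=(y,z)$. For $v:\Omega_d\to\mathbb C$ put
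$$e(v)=\tfrac12|\nabla v|^2+\tfrac14(1-|v|^2)^2,\qquad E(v)=\int_{\Omega_d}e(v).$$
A *solution* is a map with $E(v)<\infty$ and
$$-\Delta v=(1-|v|^2)v\ \text{ in }\Omega_d,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega_d .$$
Two solutions are *equivalent* if they differ by translations in $x$, constant phases, conjugation and orthogonal maps of $x'$.

The soliton is $u_s=i\tanh(x/\sqrt2)$. The critical width is $d_c=\pi/\sqrt2$ for $N=2$ and $d_c=\sqrt2\,j'_{1,1}$ for $N=3$, where $j'_{l,1}$ is the first positive zero of $J_l'$. At $d=d_c$ the first positive Neumann eigenvalue of the cross-section is $1/2$.

Define
$$S_1v=\bar v(-x,x'),\qquad S_2v=-\bar v(x,-y,z),\qquad S_3v=v(x,y,-z),$$
omitting $z$ and $S_3$ if $N=2$. Let $\mathcal A_d^{\rm x}$ be the set of maps in $u_s+H^1$ fixed by $S_1$, and $\mathcal A_d$ the set of those fixed by all $S_j$.

### Previous results

For $N=2$, Aftalion and Sandier [AS] proved that $\min_{\mathcal A_d}E$ is attained, that the minimizer is $u_s$ for small $d$, and that
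$$\min_{\mathcal A_d}E=\pi\log d+O(1)\qquad(d\to\infty).\tag{1}$$
Bifurcation from the soliton is analysed in [AGS], and for travelling waves in [TW]. The uniqueness obtained by bifurcation holds near the soliton and within a symmetry class. On $\mathbb R\times\mathbb T$, minimizers at fixed momentum are one-dimensional below a critical period [dLGS].

The strongest global results I know of are due to Aftalion and Nguyen [AN].

* **Symmetric minimizers** [AN, Theorems 1.1, 1.5]. For $d\le d_c$, the only minimizer in $\mathcal A_d$ is $u_d:=u_s$. For $d>d_c$ there are exactly two, the solitonic vortices $\pm U+iV$ with $U\not\equiv0$. Since $\pm\operatorname{sgn}(y)|U|+i\operatorname{sgn}(x)|V|$ are also minimizers, we may take $u_d=U+iV$ with $yU\ge0$ and $xV\ge0$.

* **Mountain pass** [AN, Theorems 1.3, 1.6]. Let $\psi^\pm=\pm\cos g(x)+i\sin g(x)$, where $g$ is smooth, odd, nondecreasing, equal to $\pi/2$ for large $x$, and stretched so that $E(\psi^\pm)<E(u_d)$. Let $c_d$ be the infimum of $\max E$ over paths from $\psi^-$ to $\psi^+$ in $\mathcal A_d^{\rm x}$. They prove $c_d=E(u_s)$ for $d\le d_c$. For $d>d_c$ they state $c_d=E(u_d)$ if $N=2$. If $N=3$ they prove $0<c_d<E(u_s)$ and leave $c_d=E(u_d)$ open, even near $d_c$.

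* **Conjecture** [AN, §1.2.1]. For $N=2$, no critical point in $\mathcal A_d^{\rm x}$ has energy below $E(u_d)$. This is left open both for $d\le d_c$ and for $d>d_c$.

### New results

Theorems 1 and 2 assume no symmetry and no limits at infinity.

**Theorem 1.** *Let $N\in\{2,3\}$ and $0<d\le d_c$. Every nonconstant solution has the form $e^{i\alpha}\tanh\frac{x-x_0}{\sqrt2}$.*

The range is sharp, because $u_d$ is a counterexample for every $d>d_c$.

**Theorem 2.**

*(a) Let $N\in\{2,3\}$. There is $d_1>d_c$ such that, for $d_c<d<d_1$, every nonconstant solution with $E(v)\le E(u_d)$ is equivalent to $u_d$.*

*(b) Let $N=2$ and $0<\varepsilon<\pi$. For all large $d$, every nonconstant solution with $E(v)\le(2\pi-\varepsilon)\log d$ is equivalent to $u_d$.*

The constant $2\pi$ is sharp: reflecting $u_{d/2}$ gives a two-vortex solution of energy $2\pi\log d+O(1)$.

**Theorem 3.** *For $N\in\{2,3\}$ and every $d>0$, there is a nonconstant solution $v$ with*
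$$E(v)\le c_d\le E(u_d).$$

For $N=3$, testing with the two-dimensional $u_d$ gives $c_d\le 2\pi d\log d+O(d)$. The previous bound $E(u_s)$ is of order $d^2$.

Theorems 1–3 and (1) give the following.

**Corollary.** *There is $d_2$ with the following property. Suppose that $N\in\{2,3\}$ and $d<d_1$, or that $N=2$ and $d>d_2$. Then $u_d$ is, up to equivalence, the unique nonconstant solution of least energy, and $c_d=E(u_d)$.*

The identity $c_d=E(u_d)$ in wide strips needs a new proof. In [AN] it is deduced from Lemma 2.11 there, which asserts that for all $d>d_c$ and real $\psi\in H^1(\Omega_d)$,
$$\int(1-|u_d|^2)\psi=0\quad\Longrightarrow\quad\int\big(|\nabla\psi|^2-(1-|u_d|^2)\psi^2\big)\ge0.\tag{2}$$

**Proposition 4.** *For $N=2$, statement (2) is false for all large $d$.*

The gap is in the proof of [AN, Lemma 2.13]. There $P=U-c\phi$, with $\phi$ even in $y$, is used as a Neumann eigenfunction on $\{0<y<2d\}$, although $\partial_yP=\partial_yU\ne0$ on $\{y=0\}$. Their two-dimensional argument near $d_c$ is unaffected. So are their theorems on symmetric minimizers, which are the only results of [AN] used below.

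I do not prove the conjecture, or $c_d=E(u_d)$, for $d_1\le d\le d_2$ when $N=2$, or for $d\ge d_1$ when $N=3$.

## 2. Preliminaries

Write $W=1-|v|^2$, $a\cdot b=\operatorname{Re}(\bar ab)$ and $a\wedge b=\operatorname{Im}(\bar ab)$. A *Jacobi field* at $v$ solves $-\Delta w=Ww-2(v\cdot w)v$, with the Neumann condition if there is a boundary.

A solution is uniformly bounded in $H^1$ on slabs of length one. Since $N\le3$, elliptic regularity shows that it is smooth with bounded derivatives, and analytic in the interior. Hence $e(v)\to0$ as $|x|\to\infty$. The maximum principle for
$$-\Delta W+2|v|^2W=2|\nabla v|^2$$
gives $W\ge0$, with $W>0$ unless $v$ is constant. So the derivative bounds are universal for $d\ge1$, and sequences of solutions subconverge locally smoothly.

Equations in divergence form are meant weakly, with test functions that need not vanish on $\partial\Omega_d$. If $\nabla b\in L^2$ for large $|x|$, then $b/x\in L^2$ there by Hardy's inequality. Cutting off at infinity therefore justifies testing with such functions.

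Where $v=\rho e^{i\phi}\neq0$, we have
$$\operatorname{div}(\rho^2\nabla\phi)=0,\qquad-\Delta\rho+\rho|\nabla\phi|^2=\rho(1-\rho^2).$$
*Every nonconstant solution has a zero.* Otherwise, testing the first equation with $\phi$ shows that $\phi$ is constant. Then $\rho<1$ is strictly superharmonic and attains its minimum, which contradicts the maximum principle or Hopf's lemma.

The next lemma compares a solution with an approximate solution away from the zeros.

**Lemma 5.** *There are absolute constants $\delta_0,C>0$ with the following property. Let $\mathcal O$ be $\overline{\Omega}_d$ minus a compact set. Let $v=\rho e^{i\phi}$ be a solution, and let $(\sigma,\theta)$ satisfy in $\mathcal O$*
$$\operatorname{div}(\sigma^2\nabla\theta+F_0)=0,\qquad-\operatorname{div}(\nabla\sigma+G_0)+\sigma|\nabla\theta|^2=\sigma(1-\sigma^2)+h_0 .$$
*Suppose that $b=\phi-\theta$ is single-valued, and put*
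$$a=\rho-\sigma,\qquad\mathcal N=a^2+|\nabla a|^2+|\nabla b|^2,\qquad\mathcal R=|F_0|+|G_0|+|h_0|.$$
*Assume that $\mathcal N,\mathcal R^2\in L^1(\mathcal O)$ and that $|1-\rho|,|1-\sigma|,|\nabla\phi|,|\nabla\theta|\le\delta_0$ in $\mathcal O$. Then*
$$\int\chi^2\mathcal N\le C\int|\nabla\chi|^2(a^2+b^2)+C\int\chi^2\mathcal R^2$$
*for every Lipschitz cutoff $\chi$ supported in $\mathcal O$ and equal to $1$ for large $|x|$.*

*Proof.* Subtracting the equations gives $\operatorname{div}(\nabla b+F)=0$ and $-\operatorname{div}(\nabla a-G_0)+2a=h$, where
$$F=(\rho^2-1)\nabla b+(\rho^2-\sigma^2)\nabla\theta-F_0,\tag{3}$$
$$h=(3-\rho^2-\rho\sigma-\sigma^2-|\nabla\theta|^2)a-\rho\nabla(\phi+\theta)\cdot\nabla b-h_0.$$
For small $\delta_0$ we have $|F|+|G_0|+|h|\le\frac12\sqrt{\mathcal N}+\mathcal R$. Testing with $\chi^2b$ and $\chi^2a$ gives
$$\int\chi^2\mathcal N\le\int\chi^2\big(\tfrac12\mathcal N+\mathcal R\sqrt{\mathcal N}\big)+C\int\chi|\nabla\chi|(|a|+|b|)(\sqrt{\mathcal N}+\mathcal R).$$
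Young's inequality finishes the proof. ∎

## 3. Proof of Theorem 1

The proof works on $\mathbb R\times\Sigma$ for more general smooth bounded connected $\Sigma\subset\mathbb R^{N-1}$. Let $\langle\cdot\rangle$ be the average over $\Sigma$. Let $\lambda_j$, $j\ge1$, be the positive Neumann eigenvalues, with eigenfunctions $\varphi_j$ orthonormal for $\langle\cdot\rangle$. We need only
$$\lambda_1\ge\tfrac12,\qquad K:=\sup_\Sigma\sum_{\lambda_j<3/4}\varphi_j^2<3.\tag{4}$$

Condition (4) holds when $d\le d_c$. For the interval, $\lambda_2=4\lambda_1$, so $K\le2$. For the disc, put $j=j'_{1,1}=1.84\ldots$. The eigenvalue following the double eigenvalue $\lambda_1$ is $(j'_{2,1}/j)^2\lambda_1>2\lambda_1$, since $j'_{2,1}=3.05\ldots$. Therefore
$$K\le\frac{J_1(j)^2}{\int_0^1J_1(jr)^2\,r\,dr}=\frac2{1-j^{-2}}<3.$$

Let $v$ be a nonconstant solution. Put $m=\langle v\rangle$ and $w=v-m$, and define functions of $x$ by
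$$\mu=|m|^2,\quad n=\langle|w|^2\rangle,\quad B=\langle W\rangle,\quad X=\langle|v_x|^2\rangle,\quad Y=\langle|\nabla_{x'}v|^2\rangle.$$
Then $B>0$, $\mu+n+B=1$ and $Y\ge n/2$. We shall apply a maximum principle to $n/B$.

**Step 1: identities.** By the equation, $\langle v\wedge v_x\rangle$ and $X-Y-\frac12\langle W^2\rangle$ do not depend on $x$. Both vanish at infinity. Hence
$$\langle v\wedge v_x\rangle=0,\qquad X=Y+\tfrac12\langle W^2\rangle\ge\tfrac12(n+B^2).\tag{5}$$
Since $\langle v\cdot v_{xx}\rangle=Y-\langle W(1-W)\rangle$, we get
$$B''=2B-3\langle W^2\rangle-4Y\le2B-3B^2-2n.\tag{6}$$
Put $p=m\cdot w$ and $q=|w|^2-n$. Both have average zero, and $W=B-(2p+q)$. Therefore
$$\tfrac12n''=\langle|w_x|^2\rangle+Y-\langle W\,v\cdot w\rangle=\langle|w_x|^2\rangle+Y-Bn+G,\tag{7}$$
where $G=\langle(2p+q)(p+q)\rangle$.

In Steps 2 and 3 we work at a point where $n>0$, so that $B<1$.

**Step 2: the transverse terms.** We claim that
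$$Y+G\ge\frac n2-\frac{(K+1)n^2}{8B}.\tag{8}$$
Completing the square in two ways gives
$$(2p+q)(p+q)=2(p+\tfrac34q)^2-\tfrac18q^2=(q+\tfrac32p)^2-\tfrac14p^2.$$
Hence $G\ge-\frac18\langle H\rangle$, where $H=\min(q^2,2\mu|w|^2)$.

Write $w=w_1+w_2$, where $w_1$ is the projection onto the eigenfunctions with $\lambda_j<3/4$. Then
$$|w_1|^2\le Kn,\qquad Y\ge\frac n2+\frac14\langle|w_2|^2\rangle,\qquad|w|^2\le\frac{|w_1|^2}B+\frac{|w_2|^2}{1-B}.$$
Where $q\le0$, we have $H\le n^2$. Where $q>0$, we use $\mu\le1-B$ to get
$$H\le\min(|w|^2,2\mu)\,|w|^2\le\frac{Kn}B|w|^2+2|w_2|^2.$$
Thus $\langle H\rangle\le(K+1)n^2/B+2\langle|w_2|^2\rangle$, which proves (8).

**Step 3: the longitudinal term.** Put $\eta=n'/(2n)$ and $\gamma=B'/(2B)$. Write $w_x=\eta w+w^\perp$ and $Z=\langle|w^\perp|^2\rangle$. Then $\langle w\cdot w^\perp\rangle=0$, so $\langle|w_x|^2\rangle=\eta^2n+Z$. By $\mu+n+B=1$ and (5),
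$$m\cdot m'=-(\gamma B+\eta n),\qquad(m\wedge m')^2=\langle w\wedge w^\perp\rangle^2\le nZ.$$
Let $\Lambda=(B+n)^2+\mu n=n+B^2+nB$. Since $X=|m'|^2+\eta^2n+Z$,
$$\mu X\le(\gamma B+\eta n)^2+\mu n\eta^2+(\mu+n)Z\le\Lambda\max(\gamma^2,\eta^2)+Z.$$
Using $\Lambda\ge n$, then (5), then $\Lambda\ge B^2$, we obtain
$$\frac{\langle|w_x|^2\rangle}n+|\eta^2-\gamma^2|\ge\frac{\mu X}\Lambda\ge\frac\mu2\Big(1-\frac{nB}\Lambda\Big)\ge\frac\mu2-\frac{\mu n}{2B}.\tag{9}$$

**Step 4: the maximum principle.** Combining (6)–(9) gives
$$\frac{n''}{2n}-\frac{B''}{2B}+|\eta^2-\gamma^2|\ge\frac nB\Big(1-\frac{B+\mu}2-\frac{K+1}8\Big)\ge\kappa\frac nB,$$
where $\kappa=(3-K)/8>0$.

By (6), $\gamma'\le1-2\gamma^2$ on $\mathbb R$. This forces $|\gamma|\le1/\sqrt2$, since otherwise $\gamma$ would blow up at a finite point. Hence $s=\eta-\gamma=\frac12(\log(n/B))'$ satisfies
$$s'\ge\kappa\frac nB-3|\eta^2-\gamma^2|\ge\kappa\frac nB-3s^2-3\sqrt2\,|s|\qquad\text{on }\{n>0\}.$$

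Let $\chi=1-x^2/L^2$. At a positive maximum of $\chi^2n/B$ on $[-L,L]$, we have $s=-\chi'/\chi$ and $s'\le-(\chi'/\chi)'$. So $|s|\le2/(L\chi)$ and $s'\le6/(L\chi)^2$ there. It follows that
$$\kappa\max_{[-L,L]}\frac{\chi^2n}B\le\frac{18}{L^2}+\frac{6\sqrt2}L.$$
Letting $L\to\infty$ gives $n\equiv0$.

Thus $v=m(x)$, with $m\wedge m'=0$ and $|m'|=(1-|m|^2)/\sqrt2>0$. Both $m$ and $m''=-Wm$ are parallel to $m'$. So $m$ moves along a fixed line through the origin, and integration gives the theorem. ∎

## 4. Proof of Theorem 2(a)

Suppose that $d_k\downarrow d_c$ and that $v_k$ are nonconstant solutions, not equivalent to $u_{d_k}$, with $E(v_k)\le E(u_{d_k})$. We pass to subsequences freely, and identify the domains by dilation when taking limits.

**Normalization.** Translate a zero of $v_k$ to $\{x=0\}$. By Theorem 1, after a change of phase, $v_k\to u_s$ locally smoothly. Since $E(v_k)$ is at most the energy of $u_s$ on $\Omega_{d_k}$, no energy escapes to infinity. With the derivative bounds, this gives
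$$\lim_{R\to\infty}\limsup_k\sup_{|x|>R}e(v_k)=0.\tag{10}$$
Define
$$\ell_1(v)=\int_{|x|<1}\operatorname{Im}v,\qquad\ell_2(v)=\int_{|x|<1}x\operatorname{Re}v,\qquad\ell_3(v)=\int_{|x|<1}z\operatorname{Re}v,$$
omitting $\ell_3$ if $N=2$. These functionals vanish at $u_s$, and $(\ell_1,\ell_2)$ is invertible on the span of $\partial_xu_s$ and $iu_s$. A small translation and change of phase therefore give $\ell_1(v_k)=\ell_2(v_k)=0$. A rotation of the cross-section then gives $\ell_3(v_k)=0$.

**Symmetry.** Let $S$ be one of the $S_j$. We claim that $Sv_k=v_k$ for large $k$. The solutions $Sv_k$ also converge to $u_s$, satisfy (10), and are annihilated by every $\ell_j$.

Fix a large $R$. If the claim fails, then by analyticity
$$\varepsilon_k=\|v_k-Sv_k\|_{L^2(|x|<R+1)}>0$$
along a subsequence. Apply Lemma 5 to $v_k$ and $Sv_k$, with $\mathcal R=0$ and with $\chi$ rising linearly on $R\le|x|\le R+1$. Choose the branches of $b$ that tend to zero on this set. Then $\int\chi^2\mathcal N\le C\varepsilon_k^2$.

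By Poincaré's inequality, $(v_k-Sv_k)/\varepsilon_k$ is bounded in $L^2_{\rm loc}$. It solves a linear elliptic system with smoothly converging coefficients. So it converges locally smoothly to a Jacobi field $w\ne0$ at $u_s$, with $Sw=-w$ and $\ell_j(w)=0$.

Write $\mathsf t=\tanh(x/\sqrt2)$ and $\mathsf s=\operatorname{sech}(x/\sqrt2)$. For $\pm x>R+1$ we have $w=\pm ia_\infty-\mathsf t\,b_\infty$, with $a_\infty\in H^1$ and $\nabla b_\infty\in L^2$. Hence $\operatorname{Im}w\in H^1$ and $\nabla\operatorname{Re}w\in L^2$. Moreover,
$$(-\Delta-\mathsf s^2)\operatorname{Re}w=0,\qquad(-\Delta+2-3\mathsf s^2)\operatorname{Im}w=0.$$

Expand $w$ in Neumann eigenfunctions of the cross-section and use three facts.

* The ground state of $-\partial_x^2+2-3\mathsf s^2$ is $\mathsf s^2$, with eigenvalue $0$.
* The ground state of $-\partial_x^2-\mathsf s^2$ is $\mathsf s$, with eigenvalue $-1/2$.
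* The solutions of $-f''=\mathsf s^2f$ are spanned by $\mathsf t$ and $x\mathsf t-\sqrt2$. Only multiples of $\mathsf t$ have $f'\in L^2$.

We obtain
$$w=c_1i\mathsf s^2+c_2\mathsf t+c_3\mathsf s\varphi_z+c_4\mathsf s\varphi_y .$$
Here $\varphi_y,\varphi_z$ are the eigenfunctions with eigenvalue $1/2$, equal to $y$ and $z$ times a positive radial function. The third term is absent if $N=2$. The conditions $\ell_j(w)=0$ give $c_1=c_2=c_3=0$. Every $S_j$ fixes $\mathsf s\varphi_y$, so $Sw=-w$ gives $c_4=0$. This contradiction proves the claim.

**Conclusion.** Now $\operatorname{Re}v_k$ is odd in $y$, so it lies in $H^1$ by Poincaré's inequality. Hence $1-(\operatorname{Im}v_k)^2\in L^2$, and $\operatorname{Im}v_k$ tends to $1$ at one end and to $-1$ at the other. Thus $v_k$ or $\bar v_k$ lies in $\mathcal A_{d_k}$. Since $E(v_k)\le E(u_{d_k})$, it is a minimizer there, and so is equivalent to $u_{d_k}$. This is a contradiction. ∎

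## 5. Wide strips

Let $N=2$ and $\zeta=x+iy$, and let $D_r(p)$ denote a disc. Let $\Phi=f(r)e^{i\vartheta}$ be the radial degree-one solution on $\mathbb R^2$. It satisfies $f'(0)>0$, $f>0$ for $r>0$, and $1-f^2\sim r^{-2}$ at infinity. We use three published results.

* [BMR] A solution of the equation on $\mathbb R^2$ with $\int W^2<\infty$ has $\int W^2=2\pi q^2$, where $q$ is its degree at infinity.
* [M] If $q=\pm1$, it equals $\Phi$ up to translation, constant phase and conjugation.
* [PR, Theorem 3.2] Every bounded Jacobi field at $\Phi$ is a real linear combination of $i\Phi,\partial_x\Phi,\partial_y\Phi$.

The general plan of deriving uniqueness from nondegeneracy and a balancing condition goes back to [PR].

**Lemma 6.** *The last conclusion also holds for a Jacobi field which, for large $r$, has the form $w=e^{i\vartheta}(a+ifb)$ with $a,b$ real, $a\in H^1$ and $\nabla b\in L^2$.*

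*Proof.* For $j\ge0$, the map
$$w_j(\zeta)=\int_0^{2\pi}e^{-i\alpha}w(e^{i\alpha}\zeta)\cos(j\alpha)\,d\alpha$$
is a Jacobi field. It retains only the angular modes of order $j$ of $a$ and $b$.

Every Fourier coefficient $c(r)$ of $a$, and every coefficient of $b$ with $j\ge1$, satisfies $\int^\infty(c'^2+c^2/r^2)\,r\,dr<\infty$. It is therefore bounded. The angular mean $b_0$ satisfies $(rf^2b_0')'=0$ and has finite Dirichlet integral, so it is constant. Thus every $w_j$ is bounded and lies in the three-dimensional kernel. Hence so does $w$. ∎

### Proof of Theorem 2(b)

Suppose that $d=d_k\to\infty$ and that $v=v_k$ are counterexamples. We pass to subsequences freely and usually omit $k$. Even reflection extends $v$ to $\mathbb R\times(\mathbb R/4d\mathbb Z)$, where its energy is at most $(4\pi-2\varepsilon)\log d$.

The stress tensor $T_{ij}(v)=e(v)\delta_{ij}-\partial_iv\cdot\partial_jv$ is divergence-free and has trace $\frac12W^2$. Hence $\frac12\int_{D_r}W^2\le r\int_{\partial D_r}e(v)$. For concentric discs with $r_1<r_2\le d$, this gives
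$$\int_{D_{r_2}\setminus D_{r_1}}e(v)\ge\frac12\log\frac{r_2}{r_1}\int_{D_{r_1}}W^2.\tag{11}$$

**Step 1: there is exactly one vortex.** By (11) with $r_2=d$, any local limit of translates $v_k(p_k+\cdot)$ has $\int W^2<8\pi$. So it is either a constant of modulus one or a copy of $\Phi$. In the second case call $(p_k)$ a *vortex sequence*. Its distance to the reflection lines tends to infinity, because a map of degree $\pm1$ cannot be even across a line.

Suppose the strip contains two vortex sequences whose distance tends to infinity. With their mirror images we get four sequences $p^1,\dots,p^4$ on the cylinder, with diverging mutual distances. Let
$$\alpha_{ij}=\lim\frac{\log\operatorname{dist}(p^i,p^j)}{\log d}\in[0,\infty]\qquad(i\ne j).$$

Take an interval $[\alpha,\alpha']\subset(0,1)$ containing no $\alpha_{ij}$. The four points split into clusters of diameter $o(d^\alpha)$, at mutual distances much larger than $d^{\alpha'}$. Apply (11) around one point of each cluster, with radii $d^\alpha$ and $d^{\alpha'}$. These annuli are disjoint and carry total energy at least $(4\pi-o(1))(\alpha'-\alpha)\log d$.

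Annuli from a smaller scale lie in the inner discs of a larger scale, so disjoint intervals give disjoint annuli. Finitely many such intervals can have total length arbitrarily close to $1$. This contradicts the energy bound.

Translate a zero of $v$ to a point $it$ with $|t|\le d$, and put $r=|\zeta-it|$ and $\tau=t/d$. After conjugation and a change of phase, we have shown that
$$v(it+\cdot)\to\Phi,\qquad\ell:=d-|t|\to\infty,\qquad\lim_{R\to\infty}\limsup_k\sup_{\Omega_d\cap\{r>R\}}e(v)=0.\tag{12}$$
Indeed, failure of the last limit would produce a second vortex sequence.

**Step 2: the far field.** As in [AS], let
$$\Theta=\Theta_{d,t}=\arg\omega,\qquad\omega(\zeta)=\frac{\sinh\frac\pi{4d}(\zeta-it)}{\cosh\frac\pi{4d}(\zeta+it)}.$$
Since $|\omega|=1$ on $\partial\Omega_d$, the harmonic function $\Theta$ satisfies the Neumann condition. We have
$$\frac{\omega'}\omega=\frac\pi{4d}\Big[\coth\frac{\pi(\zeta-it)}{4d}-\tanh\frac{\pi(\zeta+it)}{4d}\Big],$$
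and the pole nearest to any point of the strip is $it$. Hence $|\nabla\Theta|\le C/r$ in the strip, and $|\nabla\Theta|\le Cd^{-1}e^{-\pi|x|/(2d)}$ for $|x|\ge d$. The regular part $H=\Theta-\arg(\zeta-it)$ satisfies $|\nabla H|\le C/\ell$ on $D_{\ell/2}(it)$, and
$$\partial_xH(it)=-\frac\pi{4d}\tan\frac{\pi\tau}2.\tag{13}$$

Apply Lemma 5 with $(\sigma,\theta)=(1,\Theta+\text{const})$, so that $\mathcal R=|\nabla\Theta|^2\le Cr^{-2}$. Let $\chi$ rise linearly on $R\le r\le2R$. The function $b$ is single-valued because both phases have degree one. By (12), we can choose the constant so that $b\to0$ on this annulus. The right side in Lemma 5 is then at most $C\sup_{r\ge R}(1-f)^2+CR^{-2}+o(1)$. Therefore
$$\lim_{R\to\infty}\limsup_k\int_{\Omega_d\cap\{r>R\}}\big(W^2+|\nabla\rho|^2+|\nabla\phi-\nabla\Theta|^2\big)=0.\tag{14}$$

**Step 3: $\tau\to0$.** For $P\in\mathbb R^2$ let $M(P)=\frac12|P|^2I-P\otimes P$. Then
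$$T(v)=\rho^2M(\nabla\phi)+M(\nabla\rho)+\tfrac14W^2I.\tag{15}$$
Let $h$ be harmonic in a disc centred at $p$, and let $\xi$ be a cutoff supported in that disc and equal to $1$ near $p$. Then
$$\int M\big(\nabla\arg(\zeta-p)+\nabla h\big)e_2\cdot\nabla\xi=2\pi\,\partial_xh(p).\tag{16}$$
To see this, note that the tensor is divergence-free away from $p$. On a small circle about $p$, the singular term has zero total flux, and the cross term has outward flux density $-\partial_xh/|\zeta-p|$.

Fix $\xi_0\in C_c^\infty(D_{1/2}(0))$ equal to $1$ on $D_{1/4}(0)$, and take $\xi=\xi_0((\zeta-it)/\ell)$. We have $\int T(v)e_2\cdot\nabla\xi=0$. By (12), (14) and (15), $T(v)-M(\nabla\Theta)\to0$ in $L^1(\ell/4<r<\ell/2)$. So (16) gives $\ell\,\partial_xH(it)\to0$. By (13), this says
$$(1-|\tau|)\tan\frac{\pi\tau}2\to0.$$
The absolute value of this expression tends to $2/\pi$ as $|\tau|\to1$. Hence $\tau\to0$.

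**Step 4: comparison with $u_d$.** By (1), Steps 1 and 2 also apply to $u_d$, with $t=0$. Let $u$ be a constant unimodular multiple of $u_d$ or $\bar u_d$ that converges locally to $\Phi$.

Fix $\eta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac34,\frac34]$, and put
$$\Psi_{d,t}(x,y)=(x,\,y-t\,\eta(y/d)),\qquad\tilde u=e^{i\alpha}\,u\circ\Psi_{d,t}.$$
Choose $\alpha$ to minimize $\|v-\tilde u\|_{L^2(r<1)}$. Then $\tilde u(it+\cdot)\to\Phi$, and
$$(v-\tilde u)(it)=0,\qquad\int_{r<1}(v-\tilde u)\cdot i\tilde u=0.\tag{17}$$
The map $\tilde u$ satisfies the Neumann condition and
$$-\operatorname{div}(A\nabla\tilde u)=J(1-|\tilde u|^2)\tilde u,\qquad J=1-\tau\eta'(y/d),\quad A=\operatorname{diag}(J,J^{-1}).$$
So Lemma 5 applies to $v$ and $\tilde u=\sigma e^{i\theta}$, with
$$F_0=\sigma^2(A-I)\nabla\theta,\qquad G_0=(A-I)\nabla\sigma,$$
$$h_0=(J-1)\sigma(1-\sigma^2)-\sigma(A-I)\nabla\theta\cdot\nabla\theta.$$
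These errors are supported in $|y|\ge3d/4$. By Step 2, the energy of $u$ in $|y|\ge d/2$ is bounded. Hence $\int\mathcal R^2\le C\tau^2$.

Fix a large $R$, take $\chi$ as in Step 2, and put
$$\varepsilon_k=\|v-\tilde u\|_{L^2(r<2R)}+|\tau|.$$
If $\varepsilon_k=0$, then $v=e^{i\alpha}u$ by analyticity, contrary to our assumption. So $\varepsilon_k>0$. With the branch of $b=\phi-\theta$ that tends to zero on $R\le r\le2R$, Lemma 5 gives $\int\chi^2\mathcal N\le C\varepsilon_k^2$.

As in Section 4, $(v-\tilde u)(it+\cdot)/\varepsilon_k$ converges locally smoothly to a Jacobi field $w$ at $\Phi$. It satisfies the hypothesis of Lemma 6, so
$$w=c_0i\Phi+c_1\partial_x\Phi+c_2\partial_y\Phi.$$
Since $w(0)=f'(0)(c_1+ic_2)$, the conditions (17) force $w=0$. Consequently $|\tau|/\varepsilon_k\to1$. In particular $\tau\neq0$, and
$$\int_{r>2R}\big(a^2+|\nabla a|^2+|\nabla b|^2\big)\le C\tau^2.\tag{18}$$

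**Step 5: the linearized balance.** Denote rescaling to $\Omega_1$ by a hat, as in $\hat b(\zeta)=b(d\zeta)$. By (14), both $\nabla\hat\phi$ and $\nabla\hat\theta$ converge to $\nabla\Theta_{1,0}$ in $L^2_{\rm loc}(\overline\Omega_1\setminus\{0\})$. By (18), $\nabla\hat b/\tau$ converges weakly in that space to some $\nabla\beta\in L^2(\Omega_1)$.

By (12) and (18), the first two terms of (3) are $o(\tau)$ in $L^2(r>cd)$ for each $c>0$. Therefore $\beta$ solves the Neumann problem
$$\operatorname{div}(\nabla\beta-A'\nabla\Theta_{1,0})=0\ \text{ in }\Omega_1\setminus\{0\},\qquad A'=\operatorname{diag}(-\eta',\eta').$$
Differentiating the equations for $\Theta_{1,s}$ and $\Theta_{1,0}\circ\Psi_{1,s}$ shows that
$$\beta_*=\frac{d}{ds}\Big|_{s=0}\big(\Theta_{1,s}-\Theta_{1,0}\circ\Psi_{1,s}\big)$$
solves the same problem. Its gradient decays exponentially. For $|y|<3/4$ the $\sinh$ factors cancel, and
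$$\beta_*=-\frac\pi2\operatorname{Re}\tanh\frac{\pi\zeta}4.$$
The difference $\beta-\beta_*$ is harmonic in the punctured strip, satisfies the Neumann condition, and has finite Dirichlet integral. So its singularity is removable and it is constant. Thus $\partial_x\beta(0)=-\pi^2/8$.

Both $v$ and $\tilde u$ solve the Ginzburg–Landau equation in $D_{d/2}(0)$. Hence
$$\frac1\tau\int\big(T(v)-T(\tilde u)\big)e_2\cdot(\nabla\xi_0)(\zeta/d)=0.\tag{19}$$
On the annulus $d/4<|\zeta|<d/2$, (12) and (14) give:

* $\nabla\phi$ and $\nabla\theta$ are bounded in $L^2$ and tend to zero uniformly;
* $1-\rho$ and $1-\sigma$ tend to zero uniformly and in $H^1$.

By (15), (18) and Cauchy–Schwarz, it follows that
$$T(v)-T(\tilde u)=M(\nabla\phi)-M(\nabla\theta)+o(\tau)$$
in $L^1$ of the annulus. Since $M$ is quadratic, $M(\nabla\phi)-M(\nabla\theta)=DM\big(\frac{\nabla\phi+\nabla\theta}2\big)[\nabla b]$. Rescale (19) and pass to the limit. By the derivative of (16) with respect to $h$, we obtain
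$$0=\int DM(\nabla\Theta_{1,0})[\nabla\beta]\,e_2\cdot\nabla\xi_0=2\pi\,\partial_x\beta(0)=-\frac{\pi^3}4.$$
This contradiction proves Theorem 2(b). ∎

### Proof of Proposition 4

By (1) and Step 1, $|u_d|\to f(|\zeta|)$ locally uniformly as $d\to\infty$. Write $r=|\zeta|$, and choose $r_0$ so that $1-f^2\ge\frac1{2r^2}$ for $r\ge r_0$. For $j=0,1$ let
$$\psi_j=\sin\big(\tfrac12\log(r/r_0)\big)\quad\text{on }\{2\pi j\le\log(r/r_0)\le2\pi(j+1)\},$$
and let $\psi_j=0$ elsewhere. Then
$$\int\big(|\nabla\psi_j|^2-(1-f^2)\psi_j^2\big)\le\frac{\pi^2}2-\pi^2<0.$$
The two supports overlap in a null set. So for large $d$, the quadratic form in (2) is negative definite on the span of $\psi_0$ and $\psi_1$. This span contains a nonzero function satisfying the single constraint in (2). ∎

## 6. Proof of Theorem 3

**The upper bound.** We first construct a path in $\mathcal A_d^{\rm x}$ of constant energy $E(u_d)$. It will start at a map with nonpositive real part and end at one with nonnegative real part.

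For $N=2$, following [AN], extend $u_d$ by even reflection and take $u_d(x,y+t)$ for $-d\le t\le d$. The energy is constant because $e(u_d)$ is $2d$-periodic in $y$.

For $N=3$, rotate and fold:
$$h_\alpha(x,y,z)=u_d\big(x,\ y\cos\alpha+|z|\sin\alpha,\ -y\sin\alpha+|z|\cos\alpha\big),\qquad|\alpha|\le\frac\pi2.$$
This is a continuous path in $\mathcal A_d^{\rm x}$. The energy of $h_\alpha$ is twice the energy of $u_d$ in a half-cylinder bounded by a plane through the axis. This equals $E(u_d)$, because $e(u_d)$ is invariant under $x'\mapsto-x'$. At the endpoints, $\operatorname{Re}h_{\pm\pi/2}=U(x,\pm|z|,\mp y)$ has the required sign.

In either dimension, let $P+iQ$ be the endpoint with $P\ge0$. It also has $xQ\ge0$. Join it to $\psi^+$ by the classical interpolation of squares:
$$k_s=\sqrt{(1-s)P^2+s\cos^2g}+i\operatorname{sgn}(x)\sqrt{(1-s)Q^2+s\sin^2g},\qquad0\le s\le1.$$
Then
$$|\nabla k_s|^2\le(1-s)|\nabla k_0|^2+s|\nabla\psi^+|^2,\qquad1-|k_s|^2=(1-s)(1-|k_0|^2).$$
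Hence $E(k_s)\le E(u_d)$. The path is continuous in $H^1$ on bounded sets, since taking the Euclidean norm is continuous on $H^1$. For large $\pm x$ we have $|k_s\mp i|\le|k_0\mp i|$ and $|\nabla k_s|\le|\nabla k_0|$. So the path is continuous in $\mathcal A_d^{\rm x}$. The other endpoint is joined to $\psi^-$ in the same way. Thus $c_d\le E(u_d)$.

**The lower bound.** As in [AN, §3.3], we approximate by finite cylinders, but we leave the ends free. Let $E_R$ be the energy on $\Omega_d\cap\{|x|<R\}$, defined on the $H^1$ maps fixed by $S_1$.

The functional $E_R$ is coercive, and it satisfies the Palais–Smale condition because $H^1$ embeds compactly in $L^4$. At the constants $\pm1$, its second variation is $\int|\nabla w|^2+2(\operatorname{Re}w)^2$. This is coercive because $\operatorname{Im}w$ is odd in $x$.

Any path from $\psi^-$ to $\psi^+$ restricts to the finite cylinder. It can be prolonged to $\pm1$ by $\pm\cos(sg)+i\sin(sg)$, $0\le s\le1$, without increasing its maximal energy. The mountain pass theorem [AR] therefore gives a critical point $v_R$ with
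$$0<E_R(v_R)\le c_d.$$
By symmetric criticality, $v_R$ solves the Neumann problem on the finite cylinder. The maximum principle gives $|v_R|\le1$.

The map $v_R$ has a zero. Otherwise its phase is constant as in Section 2, and $\int\rho(1-\rho^2)=0$ gives $\rho\equiv1$, so that $E_R(v_R)=0$.

Extend $v_R$ to $\Omega_d$ by repeated even reflection across the ends. Its energy density is even about $x=0$ and $x=R$, hence $2R$-periodic. Every slab of length $2R$ therefore has energy $E_R(v_R)\le c_d$. Translate a zero to $\{x=0\}$ and let $R\to\infty$ along a subsequence. The limit is a solution $v$ with a zero and with $E(v)\le c_d$. It is nonconstant, because the zero map has infinite energy. ∎
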